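\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Anomalous dimensions of gauge-invariant fermion amplitudes with general contours and dressings in massless $QED_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate, through order $1/N^2$, the anomalous dimension of the gauge-invariant fermion propagator of massless $QED_3$ for an arbitrary asymptotically self-similar Wilson line or dressing current. It equals the Landau gauge exponent plus two explicit quadratic forms in the profiles of the current at its singular points. The conjectured independence of the contour holds for smooth arcs and fails in general. Self-crossings, spiral ends and non-collinear semi-infinite strings can all make the exponent positive, in the last case with a positive spectral weight. Among smooth dressings, the isotropic one is the unique minimizer of the exponent.
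\end{abstract}

\maketitle

\section{Introduction}

Interactions in one dimension replace the quasiparticle pole by a branch cut and make the density of states vanish as a power of the energy. Whether such Luttinger behavior can occur in two spatial dimensions is an old question. One setting in which it can be studied systematically is massless $QED_3$ with $N$ fermion flavors, which has been proposed as an effective theory of the pseudogap phase of the cuprates \cite{RW,FT}.

The fermion propagator of this theory depends on the gauge. In its place, Refs.~\cite{RW,FT} considered the amplitude
\begin{equation}
G(x,y)=\Big\langle\psi(x)\exp\Big[-i\int_\Gamma dz_\mu A_\mu(z)\Big]\bar\psi(y)\Big\rangle
\propto\frac{\gamma_\mu\bar x_\mu}{|\bar x|^{3+\eta}},\qquad \bar x=x-y,
\label{ansatz}
\end{equation}
with a straight contour $\Gamma$. Luttinger behavior requires $\eta>0$. After some disagreement, the leading term was established to be $\eta=-32/3\pi^2N$ \cite{DVK,Ye,GKR}. Gusynin, Khveshchenko and Reenders (GKR) \cite{GKR} derived this value in the radial gauge and found it again for a contour made of two semi-infinite strings. They suggested that $\eta$ might be largely independent of $\Gamma$, and left open the construction of a propagator with a positive exponent.

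The Wilson line is a special case of Dirac's dressing by a classical current \cite{Dirac}. Mitra, Ratabole and Sharatchandra \cite{MRS} compared the straight string, the equal-time Coulomb dressing and the isotropic dressing. The last reproduces the Landau gauge propagator \cite{KK}, whose exponent is known to order $1/N^2$ \cite{Gracey,GP} and is also negative. The divergences of Wilson lines at corners and crossings have long been understood \cite{Polyakov,BNS}. More recently, end points of straight lines have been studied at order $1/N$ in bosonic $QED_3$ \cite{IN,MOS}, and cusps with charged insertions in scalar QED \cite{BORW}. We are not aware of a formula for the exponent of a general contour or dressing, even at order $1/N$.

In this paper we derive such a formula through order $1/N^2$. It is given by Eq.~(\ref{main}) and applies to every current that becomes self-similar at its singular points. No new two-loop diagram has to be evaluated. In the Landau gauge the term linear in the dressing has no logarithm at any order, and the quadratic term reduces to a Dirac equation in a classical field, which we solve by a multipole expansion. We then use the formula to determine when the GKR conjecture holds, to construct amplitudes with $\eta>0$, and to obtain a sharp lower bound for smooth dressings. All statements are made order by order in $1/N$ and rely on the usual power counting and short-distance expansion \cite{Weinberg}.

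\section{Gauge invariant fermion propagator with a general dressing current}

We consider $N$ massless four-component spinors with the Euclidean action
\begin{equation}
S=\int d^3z\sum_{i=1}^N\bar\psi_i\gamma_\mu(\partial_\mu-iA_\mu)\psi_i ,
\end{equation}
and write $\hat n=\gamma_\mu n_\mu$. A gauge-invariant higher-derivative term damps the photon propagator at momenta above $\Lambda$. We work in the Landau gauge.

Two results are taken from the literature \cite{Gracey,GHR}; they are collected in Eqs.~(2.6), (2.7) and (4.6) of Ref.~\cite{GP}. For $|q|\ll\Lambda$ the full photon propagator is
\begin{equation}
D_{\mu\nu}(q)=\frac{2\pi^2g}{|q|}\Big(\delta_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\Big),\qquad
g=\frac{4}{\pi^2N}\Big[1-\frac{184-18\pi^2}{9\pi^2N}+O(N^{-2})\Big].
\label{photon}
\end{equation}
The full fermion propagator is ${\cal S}(z)\propto\hat z/|z|^{3+\eta_L}$, where
\begin{equation}
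\eta_L=-\frac{8}{3\pi^2N}+\frac{16(32-3\pi^2)}{9\pi^4N^2}+O(N^{-3})
=-\frac23\,g+\frac{4}{27}\,g^2+O(g^3).
\label{landau}
\end{equation}

The object to be calculated is
\begin{equation}
G(x,y)=\Big\langle\psi(x)\exp\Big[-i\int d^3z\,J_\mu A_\mu\Big]\bar\psi(y)\Big\rangle,\qquad
\partial_\mu J_\mu=\delta(z-y)-\delta(z-x).
\label{G}
\end{equation}
The constraint on the real current $J$ makes $G$ gauge invariant. We allow any $J$ with the following properties.

(i) It consists of finitely many thin strings, each of constant charge, and a distributed part. Away from finitely many singular points $p$, which include $x$ and $y$, the strings are smooth and disjoint and the distributed part is smooth.

(ii) Near each singular point, with $z=p+rn$, $|n|=1$ and $\tau=\ln r$,
\begin{equation}
J=r^{-2}\big[j_p(\tau,n)+O(r^\sigma)\big],\qquad\sigma>0 .
\label{profile}
\end{equation}
The profile $j_p$ is periodic in $\tau$ and again consists of smooth disjoint strings and a smooth part. For a string, the error term measures the relative distance from the limiting curve. The estimate is assumed to survive differentiation in $\tau$ and $n$.

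(iii) At large distances $J=r^{-2}[j_\infty(n)+O(r^{-\sigma})]$ in the same sense. If $j_\infty\ne0$, the current is closed off at a fixed distance $R\gg|\bar x|$.

When $|\bar x|$ is varied, the current is rescaled without change of shape. Thin strings produce a factor $\exp(-{\rm const}\,\Lambda\times{\rm length})$ \cite{MRS}. We divide it out, as dimensional regularization does automatically in Ref.~\cite{GKR}.

For a general current, $G$ need not be proportional to $\gamma_\mu\bar x_\mu$. However, every diagram is a real combination of $\gamma_\mu$ and $\gamma_0\gamma_1\gamma_2$. Indeed, the factors of $i$ come in pairs, and the open fermion line carries an odd number of Dirac matrices. It follows that $G^\dagger G=|G|^2$ is a multiple of the unit matrix. The same holds for real even combinations of Dirac matrices, and the modulus is multiplicative, with $d\ln|G|=\frac14{\rm Tr}(G^{-1}dG)$. We define $\eta$ by
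\begin{equation}
\ln|G|=-(2+\eta)\ln|\bar x|+{\rm const}+({\rm bounded\ terms}),\qquad \Lambda^{-1}\ll|\bar x|\ll R,
\end{equation}
where the constant depends on $\Lambda$ and $R$ only.

Let us expand Eq.~(\ref{G}) in connected functions. Every factor of $J$ is attached to a full photon propagator, so it enters through the field
\begin{equation}
a(z)=(DJ)(z)=g\int d^3z'\,\frac{J^T(z')}{|z-z'|^2},\qquad \partial_\mu a_\mu=0 .
\label{a}
\end{equation}
Here $J^T$ is the transverse part of $J$, and the kernel is smoothed at distances $1/\Lambda$. The field $a$ and each internal photon count as $1/N$, and each fermion loop counts as $N$. Loops with an odd number of legs vanish by Furry's theorem.

Consequently, the diagrams disconnected from the open fermion line give $\exp[-\frac12\int J\cdot a+O(N^{-3})]$, the error coming from light-by-light scattering. On the open line, three or more insertions of $a$ are $O(N^{-3})$, and so are the loop corrections to two insertions. Hence
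\begin{equation}
\ln|G|=\ln|{\cal S}|-\frac12\int d^3z\,J\cdot a+L_1+L_2+O(N^{-3}).
\label{split}
\end{equation}
The term $L_1$ is linear in $a$ and includes all radiative corrections. The term $L_2$ is the part of $\ln|S_a(x,y)|$ quadratic in $a$, where $S_a=(\hat\partial-\hat a)^{-1}$ is the propagator in a classical field. We extract the logarithms from these terms in turn.

\medskip
{\it The self-energy of the current.} Near a singular point, $J^T$ differs from $J$ by the Coulomb field $q_pn/4\pi r^2$ and a smooth term, where $q_p=\oint d\Omega\,n\cdot j_p$. In the variables $(\tau,n)$ one has $|z-z'|^2=2rr'[\cosh(\tau-\tau')-n\cdot n']$. The resulting kernel decays exponentially in $\tau-\tau'$, so the self-energy is proportional to the range of $\tau$. Its density is $g{\cal E}[j_p]$, with
\begin{equation}
{\cal E}[j]=\overline{\int d\tau'\oint d\Omega\oint d\Omega'\,
\frac{j(\tau,n)\cdot j(\tau',n')}{2[\cosh(\tau-\tau')-n\cdot n']}}\;-\;q^2 .
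\label{Epos}
\end{equation}
The bar denotes the mean over a period in $\tau$. The term $-q^2$ results from removing the Coulomb field. To obtain it one uses
\begin{equation}
\int_{-\infty}^\infty\frac{d\tau\,\cos\theta}{2(\cosh\tau-\cos\theta)}=(\pi-\theta)\cot\theta
\label{cot}
\end{equation}
and the fact that the right-hand side has unit mean over the sphere.

The self-interaction of a thin string has a double pole at coincident points. With the cutoff in place it gives the length term, the Hadamard finite part of the integral, and corrections that vanish as a power of $1/\Lambda r$. Thus Eq.~(\ref{Epos}) is to be read as a finite part. The error terms in Eq.~(\ref{profile}) are integrable in $\tau$. Up to a constant and bounded terms,
\begin{equation}
\int d^3z\,J\cdot a=g\sum_p{\cal E}[j_p]\ln(\Lambda|\bar x|)+g\,{\cal E}[j_\infty]\ln(R/|\bar x|).
\label{selflog}
\end{equation}

\medskip
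{\it The linear term.} Let $T_\mu(x,z,y)$ be the full vertex with both fermion legs attached. Then
\begin{equation}
L_1=\int d^3z\,a_\mu(z)\,t_\mu(z),\qquad t_\mu=\tfrac14{\rm Tr}\big[{\cal S}^{-1}(\bar x)\,T_\mu(x,z,y)\big].
\end{equation}
By the Ward identity the wave function renormalization cancels in $t_\mu$. This function therefore has a limit as $\Lambda\to\infty$, which is homogeneous of degree $-2$ in the coordinates. It is smooth except at $x$ and $y$, and decays as $|z|^{-4}$ up to logarithms. The field $a$ scales as $1/r$ at the singular points and at infinity, and grows as the inverse distance near a string. A logarithm can thus arise only from $z\to x$ or $z\to y$.

For $z=x+rn$ and $r\ll|\bar x|$, the operator of lowest dimension in the short-distance expansion is $\psi$ itself. This gives $T_\mu\simeq C_\mu\,{\cal S}(\bar x)$, with relative corrections of order $r/|\bar x|$ times logarithms. The corrections are integrable against $a$. The coefficient $C_\mu$ is even in the Dirac matrices and covariant under rotations and reflections, so at any order
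\begin{equation}
C_\mu=c_1(r,\Lambda)\,n_\mu+c_2(r,\Lambda)\,[\gamma_\mu,\hat n].
\end{equation}
The second structure is traceless and drops out of $t_\mu$. The first multiplies the flux of $a$ through a sphere, which vanishes because $a$ is divergence free. The same argument applies at $y$. Therefore $L_1$ is bounded at every order in $1/N$. This disposes of all the two-loop vertex diagrams.

\medskip
{\it The quadratic term.} Two insertions of $a$ that approach a string, a singular point other than $x$ or $y$, or infinity give convergent integrals by power counting. To find the logarithm at $x$, put $\Psi(z)=S_a(z,y)S_0^{-1}(x,y)$. This matrix obeys $\hat\partial\Psi=\hat a\Psi$ for $z\neq y$. Let $\langle\cdots\rangle_S$ denote the mean over the sphere of radius $r$ about $x$, and define
\begin{equation}
\chi(r)=\langle\Psi\rangle_S,\qquad \Psi=(1+\Phi)\chi,\qquad\langle\Phi\rangle_S=0 .
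\end{equation}
The cutoff makes $a$ smooth, so $\chi(0)=\Psi(x)$.

In the operator $\hat n\hat\partial=\partial_r+\frac12[\gamma_\mu,\gamma_\nu]n_\mu\partial_\nu$ the second term is a sum of rotation generators and has zero mean. Hence $d\chi/d\tau=\langle r\hat n\hat a\Psi\rangle_S$, and
\begin{equation}
\frac{d\ln|\chi|}{d\tau}=\langle r\,n\cdot a\rangle_S+\tfrac14{\rm Tr}\langle r\,\hat n\,\hat a\,\Phi\rangle_S .
\label{flow}
\end{equation}
The first term is again a vanishing flux, so $\Phi$ is needed only to first order in $a$.

In either irreducible block, where $\gamma_\mu=\pm\sigma_\mu$, the first-order equation is $\sigma\cdot\partial\,\Psi_1=\sigma\cdot a$. It is solved by $\Psi_1=-i\sigma\cdot b$, with
\begin{equation}
\nabla\times b=a,\qquad\nabla\cdot b=0 .
\label{b}
\end{equation}
Thus $\Phi=-i\sigma\cdot b'$, where $b'=b-\langle b\rangle_S$.

For $\Lambda^{-1}\ll r\ll|\bar x|$ we may use the self-similar limit of $a$ and the solution for which $b'$ is periodic in $\tau$; it is constructed in Appendix~\ref{app:modes}. The departures from self-similarity, and the nonconstant solutions of the free Dirac equation, are suppressed by powers of $r/|\bar x|$ or $1/\Lambda r$. Their contribution to the integral of Eq.~(\ref{flow}) is bounded. Taking the trace, we find that the mean growth rate of $\ln|\chi|$ is
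\begin{equation}
g^2{\cal F}[j_x]=\overline{\big\langle r\,n\cdot(a\times b')\big\rangle_S}\;.
\label{Fpos}
\end{equation}
This integral converges for thin strings too, because $b'$ remains bounded near them.

Integrating Eq.~(\ref{flow}) from $r=0$ to $r=|\bar x|/2$ gives the term $-g^2{\cal F}[j_x]\ln(\Lambda|\bar x|)$ in $L_2$. What remains is $\chi(|\bar x|/2)$, whose logarithm comes from the point $y$. Since $S_a(z,y)^\dagger=-S_{-a}(y,z)$ and ${\cal F}$ is quadratic, the same argument applies there. Up to bounded terms,
\begin{equation}
L_2=-g^2\big({\cal F}[j_x]+{\cal F}[j_y]\big)\ln(\Lambda|\bar x|).
\label{L2}
\end{equation}

\medskip
Substituting Eqs.~(\ref{selflog}) and (\ref{L2}) into Eq.~(\ref{split}), we obtain the main result:
\begin{equation}
\boxed{\;\eta=\eta_L+\frac g2\Big(\sum_p{\cal E}[j_p]-{\cal E}[j_\infty]\Big)
+g^2\big({\cal F}[j_x]+{\cal F}[j_y]\big)+O(N^{-3}).\;}
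\label{main}
\end{equation}

Both quadratic forms are diagonal in multipoles. Let $X_{lm}=-i\,z\times\nabla Y_{lm}/\sqrt{l(l+1)}$, and define the electric and magnetic weights of a profile by
\begin{equation}
E_{l\omega}=4\pi\sum_m\Big|\overline{e^{-i\omega\tau}\oint d\Omega\,Y^*_{lm}\,n\cdot j}\Big|^2,\qquad
M_{l\omega}=4\pi\sum_m\Big|\overline{e^{-i\omega\tau}\oint d\Omega\,X^*_{lm}\cdot j}\Big|^2 .
\end{equation}
Here $\omega$ runs over the Fourier frequencies of $j$, of both signs. Appendix~\ref{app:modes} shows that
\begin{align}
{\cal E}&=\frac\pi2\sum_{l\ge1}\sum_\omega\Big[\frac{E_{l\omega}}{l(l+1)\kappa_l}+\kappa_lM_{l\omega}\Big],
\label{Emodes}\\
{\cal F}&=\frac{\pi^2}{4}\sum_{l\ge1}\sum_\omega\Big[-\frac{\kappa_{l-1}\kappa_{l+1}}{l(l+1)}E_{l\omega}+\kappa_l^2\,h_l\,M_{l\omega}\Big],
\label{Fmodes}
\end{align}
where
\begin{equation}
\kappa_l(\omega)=\frac12\left|\frac{\Gamma\big(\frac{l+1+i\omega}{2}\big)}{\Gamma\big(\frac{l+2+i\omega}{2}\big)}\right|^2,\qquad
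h_l(\omega)=\frac{1}{2l+1}\Big[\frac{l^2-1}{(l-1)^2+\omega^2}-\frac{l(l+2)}{(l+2)^2+\omega^2}\Big].
\label{kappa}
\end{equation}
The first fraction in $h_l$ is omitted for $l=1$. For thin strings the series (\ref{Emodes}) contains the length divergence, and Eq.~(\ref{Epos}) should be used instead. Two independent checks of the $g^2$ term are given in Appendix~\ref{app:checks}.

\section{Gauge invariant propagator with straight strings}

Suppose that a profile consists of rays with outgoing charges $q_i$, directions $n_i$ and mutual angles $\theta_{ik}$. Equations (\ref{Epos}) and (\ref{cot}), together with the finite part $\int d\tau/[4\sinh^2(\tau/2)]=-1$, give
\begin{equation}
{\cal E}=-2\sum_iq_i^2+\sum_{i\ne k}q_iq_k\,f(\theta_{ik}),\qquad f(\theta)=(\pi-\theta)\cot\theta-1 .
\label{Erays}
\end{equation}

Such a profile has no magnetic multipoles. In that case Eq.~(\ref{electric}) below reduces to $g^2{\cal F}=-\langle U(-\nabla_S^2)^{-1}U\rangle_S$, where $U=r\,n\cdot a$ and $\nabla_S$ is the gradient on the unit sphere. By Eq.~(\ref{a}), $U=g\sum_iq_if(\vartheta_i)$, with $\vartheta_i$ the angle between $n$ and $n_i$. The Laplacian is easily inverted, because $u_i=(\pi-\vartheta_i)^2/2$ satisfies $-\nabla_S^2u_i=f(\vartheta_i)$. Therefore
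\begin{equation}
{\cal F}=-\sum_{i,k}q_iq_k\,K(\theta_{ik}),\qquad K(\theta_{ik})=\langle\nabla_Su_i\cdot\nabla_Su_k\rangle_S .
\label{Frays}
\end{equation}
In particular,
\begin{equation}
K(0)=\frac12\int_0^\pi(\pi-\vartheta)^2\sin\vartheta\,d\vartheta=\frac{\pi^2-4}{2},\qquad
K(\pi)=-\frac12\int_0^\pi\vartheta(\pi-\vartheta)\sin\vartheta\,d\vartheta=-2 .
\label{K}
\end{equation}

For any finite arc that is smooth up to its ends and does not intersect itself, the only singular points are $x$ and $y$. Each has a single ray as its profile. All such arcs therefore share the exponent
\begin{equation}
\eta_0=\eta_L-2g-(\pi^2-4)g^2=-\frac83\,g+\Big(\frac{112}{27}-\pi^2\Big)g^2+O(g^3).
\label{eta0}
\end{equation}
Its leading term is the known value $-32/3\pi^2N$. For this class of contours the GKR conjecture holds through order $1/N^2$.

A corner with opening angle $\theta$ has charges $+1$ and $-1$, so that ${\cal E}=-2\,c(\theta)$ with
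\begin{equation}
c(\theta)=1+(\pi-\theta)\cot\theta\ge0 .
\end{equation}
A self-crossing at which the two tangents make an angle $\theta'$ has four rays, and Eq.~(\ref{Erays}) gives ${\cal E}=4[f(\theta')-f(\pi-\theta')]=4\pi\cot\theta'$. Hence a finite piecewise smooth contour has
\begin{equation}
\eta=\eta_0-g\sum_{\rm corners}c(\theta_k)+2\pi g\sum_{\rm crossings}\cot\theta'_k+O(N^{-3}).
\end{equation}
The added terms are the abelian cusp and cross anomalous dimensions of Refs.~\cite{Polyakov,BNS}. Corners can only lower $\eta$. With a single crossing, on the other hand, the coefficient of $1/N$ takes every real value as $\theta'$ runs from $0$ to $\pi$.

Next we attach to $x$ and $y$ two disjoint semi-infinite strings whose outgoing directions make an angle $\theta$. The profile at infinity is that of a corner, but it enters Eq.~(\ref{main}) with the opposite sign. We find
\begin{equation}
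\eta(\theta)=\Big[(\pi-\theta)\cot\theta-\frac53\Big]g+\Big(\frac{112}{27}-\pi^2\Big)g^2+O(N^{-3}).
\label{tilted}
\end{equation}
For antiparallel strings, $\theta=\pi$, this equals $\eta_0$, in agreement with GKR.

As $\theta$ decreases, the exponent grows without bound. At large $N$ it is positive when $(\pi-\theta)\cot\theta>5/3$, that is, below about $53^\circ$. For example,
\begin{equation}
\eta(\pi/4)=\frac{9\pi-20}{3\pi^2N}+O(N^{-2})>0 .
\end{equation}

The parallel limit is singular. Two parallel strings of length $R$ at a transverse distance $d$ contribute a factor $\exp(\pi gR/d)$, which is not a power of $d$. This is the term proportional to the string length in the double-source integral of Ref.~\cite{GKR}. The equality of the parallel and antiparallel exponents reported there holds only after this term is discarded.

A positive value of Eq.~(\ref{tilted}) is compatible with a positive spectral weight. Put $x$ and $y$ on the time axis, with $x$ later than $y$. Let the string from $x$ rise into the future at an angle $\theta/2$ to the spatial plane, where $0<\theta<\pi$, and let the string from $y$ be its mirror image. Cut both at length $R$ and join their ends by a segment parallel to the time axis. The contour is then a single line of unit charge.

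When $|\bar x|$ changes, the part of this contour later than $x$ and its mirror image move rigidly. Between the time slices of $y$ and $x$ there is only a static charge at the distance $R\cos(\theta/2)$. In a reflection-positive regularization \cite{OS}, therefore,
\begin{equation}
{\rm Tr}\,\gamma_0G=\sum_s\langle s|e^{-H|\bar x|}|s\rangle=\int d\nu(E)\,e^{-E|\bar x|},\qquad d\nu\ge0 .
\end{equation}
Here $|s\rangle$ are the states prepared by the components of the fermion with its string. The Hamiltonian $H$ includes the remote charge, whose rest energy is the subtracted length term. The decay $|\bar x|^{-2-\eta}$ corresponds to $d\nu\propto E^{1+\eta}dE$ in the scaling window $R^{-1}\ll E\ll\Lambda$. For $\eta(\theta)>0$ this is the Luttinger-like suppression of the density of states.

\section{Gauge invariant propagator with spiral strings and smooth dressings}

The sign of $\eta$ can also be reversed by a finite planar contour with no corners or crossings. In the complex plane, consider the curve
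\begin{equation}
z(\tau)=\frac{|\bar x|}{1+e^{-(1+i\nu)\tau}},\qquad-\infty<\tau<\infty .
\end{equation}
It is simple, has finite length, and approaches each end point along a logarithmic spiral $e^{(1+i\nu)\tau}$. Equations (\ref{Epos}) and (\ref{main}) give
\begin{equation}
\eta=\eta_L+g\,{\cal E}(\nu)+2g^2{\cal F}(\nu)+O(N^{-3}),\qquad
{\cal E}(\nu)=(1+\nu^2)\;{\rm f.p.}\!\int_{-\infty}^\infty d\tau\,w(\tau,\nu\tau)-1,
\label{spiral}
\end{equation}
where f.p.\ denotes the finite part and $w(\tau,\varphi)=\cos\varphi/[2(\cosh\tau-\cos\varphi)]$. The function ${\cal F}(\nu)$ is the series (\ref{Fmodes}), in which the harmonic $(l,m)$ contributes at $\omega=-m\nu$ with the weights
\begin{equation}
E=4\pi|Y_{lm}|^2,\qquad M=\frac{4\pi\nu^2}{l(l+1)}\,|\partial_\vartheta Y_{lm}|^2,
\end{equation}
evaluated on the equator.

The function ${\cal E}(\nu)$ is continuous, and ${\cal E}(0)=-2$. To find its behavior at large $\nu$, divide the integration range into cells $|\tau-\tau_k|<\pi/\nu$ with $\tau_k=2\pi k/\nu$. The substitution $\varphi=\nu\tau$ shows that the cell $k=0$ contributes $O(1/\nu)$.

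For $\tau>0$ we have $|\partial_\tau w|\le|w|\coth(\tau/2)$. Freezing the first argument of $w$ at $\tau_k$ thus causes a relative error $O(1/k+1/\nu)$ in the cell $k\geq1$. The mean of $w$ over $\varphi$ is $1/(e^{2\tau}-1)$, and the mean of $|w|$ is at most $1/(2\sinh\tau)$. The errors therefore add up to $O(1)$, and the integral equals
\begin{equation}
\frac{4\pi}{\nu}\sum_{k\ge1}\frac{1}{e^{4\pi k/\nu}-1}+O(1)=\ln\nu+O(1).
\end{equation}
Hence ${\cal E}(\nu)=\nu^2\ln\nu+O(\nu^2)$. The leading coefficient ${\cal E}(\nu)-2/3$ of the exponent passes through every value in $[-8/3,\infty)$. In particular, $\eta>0$ at large $N$ for any fixed, sufficiently tight spiral.

Finally, consider smooth dressings, which are available when the gauge field is noncompact. We assume that there are no thin strings, that $x$ and $y$ are the only singular points, and that $j_\infty=0$. No length subtraction or infrared cutoff is then needed. The series (\ref{Emodes}) converges, and all its terms are nonnegative.

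To compare it with Eq.~(\ref{Fmodes}), write
\begin{equation}
\kappa_l(\omega)=\frac{1}{2\pi}\Big|\int_0^1dt\;t^{(l-1+i\omega)/2}(1-t)^{-1/2}\Big|^2 .
\end{equation}
This shows that $\kappa_l(\omega)\le\kappa_l(0)$ and that $\kappa_l(0)$ decreases with $l$. The first three values are $\kappa_0(0)=\pi/2$, $\kappa_1(0)=2/\pi$ and $\kappa_2(0)=\pi/8$.

For an electric multipole, the ratio of its term in $-{\cal F}$ to its term in ${\cal E}$ is $\frac\pi2\kappa_{l-1}\kappa_l\kappa_{l+1}\le\pi^2/16$. For a magnetic multipole the ratio is $-\frac\pi2\kappa_lh_l\le l/[(2l+1)(l+2)]\le1/9$. Thus ${\cal F}\ge-(\pi^2/16)\,{\cal E}$, and through order $g^2$
\begin{equation}
\eta\;\ge\;\eta_L+\frac g2\Big(1-\frac{\pi^2g}{8}\Big)\big({\cal E}[j_x]+{\cal E}[j_y]\big)\;\ge\;\eta_L .
\label{bound}
\end{equation}
The second inequality uses $g<8/\pi^2$, which the truncated expression (\ref{photon}) satisfies for all $N\ge1$. The value $\eta_L$ is attained only when every multipole with $l\ge1$ vanishes, that is, when both profiles are isotropic.

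The first inequality in Eq.~(\ref{bound}) is saturated by a static dipole. Dress each fermion with the radial current $n\,(1+\beta\cos\vartheta)/4\pi r^2$, where $\vartheta$ is measured from a fixed axis. The two currents have opposite signs and cancel at infinity to leading order. The only weight is $E_{10}=\beta^2/3$, and
\begin{equation}
\eta=\Big(\frac{\pi^2\beta^2}{24}-\frac23\Big)g+\Big(\frac{4}{27}-\frac{\pi^4\beta^2}{192}\Big)g^2+O(N^{-3}).
\label{dipole}
\end{equation}
For $|\beta|>4/\pi$ and large $N$, this is a translation-covariant, gauge-invariant fermion field with a positive anomalous dimension.

\section{Summary}

We have extended the calculation of Ref.~\cite{GKR} from two special types of contour at order $1/N$ to all asymptotically self-similar contours and dressings at order $1/N^2$. The result is Eq.~(\ref{main}), with the quadratic forms (\ref{Epos}), (\ref{Emodes}) and (\ref{Fmodes}). It depends only on the limiting profiles of the current at its singular points and at infinity.

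This locality explains why the earlier calculations with the straight segment and with antiparallel strings agree. It also shows that their negative exponent does not follow from gauge invariance. Equations (\ref{tilted}), (\ref{spiral}) and (\ref{dipole}) give algebraically decaying amplitudes with $\eta>0$. The first of them uses a single line of unit charge and has a positive spectral weight. The Landau gauge exponent acquires a gauge-invariant meaning as the minimum over smooth dressings. Thin strings can lie below this minimum because their positive, divergent self-energy has been subtracted.

Our results are perturbative in $1/N$ at fixed shape of the current. At $N=2$ the second-order term is not small, and the expansion is only indicative. The equal-time Coulomb dressing, which is concentrated on a sheet and was found to be divergent in Ref.~\cite{MRS}, lies outside the class considered here.

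We have also not determined which dressing, if any, represents the electron in a given material. Equation (\ref{main}) shows that this choice controls even the sign of $\eta$. A prediction of Luttinger behavior from $QED_3$ must therefore derive the dressing from the microscopic model.

\appendix

\section{Multipole expansion of the classical field}
\label{app:modes}

In this Appendix we derive Eqs.~(\ref{Emodes}) and (\ref{Fmodes}). The fields $nY_{lm}$, $X_{lm}$ and $n\times X_{lm}$ form an orthonormal basis of vector fields on the sphere. Suppressing the indices, we have \cite{Jackson}
\begin{align}
\nabla\times(r^pX)&=r^{p-1}\big[i\sqrt{l(l+1)}\,Y\,n+(p+1)\,n\times X\big],\label{curl}\\
-\nabla^2(r^pX)&=(l-p)(l+1+p)\,r^{p-2}X .\label{lap}
\end{align}

The Cartesian components of $X$ are spherical harmonics of degree $l$. The Fourier transform of a power times a harmonic \cite{SW} then gives, for $1-l<{\rm Re}\,s<l+3$,
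\begin{equation}
(-\nabla^2)^{-1/2}\,r^{-s}X=\lambda_l(s)\,r^{1-s}X,\qquad
\lambda_l(s)=\frac{\Gamma\big(\frac{l+s-1}{2}\big)\Gamma\big(\frac{l+3-s}{2}\big)}{2\,\Gamma\big(\frac{l+s}{2}\big)\Gamma\big(\frac{l+4-s}{2}\big)} .
\end{equation}
The recurrence for the gamma function yields
\begin{equation}
\lambda_l(2-i\omega)=\kappa_l,\qquad
\lambda\equiv\lambda_l(1-i\omega)=\frac{1}{\kappa_l\,(l-i\omega)(l+1+i\omega)},\qquad
\kappa_{l-1}\kappa_l=\frac{1}{l^2+\omega^2}.
\end{equation}
In particular, $|\lambda|^2=\kappa_{l-1}\kappa_{l+1}$. Equivalent photon kernels on $S^2\times\mathbb R$ are familiar from the study of monopole operators \cite{Pufu}.

Once its Coulomb part is removed, a conserved self-similar current is a superposition of the modes
\begin{equation}
J^E=\nabla\times(r^{-1+i\omega}X),\qquad J^M=r^{-2+i\omega}X,\qquad l\ge1 .
\end{equation}
Indeed, conservation fixes the component along $n\times X$ in terms of the radial one. By Eq.~(\ref{curl}), the squared moduli of the coefficients, summed over $m$, are $E_{l\omega}/[4\pi l(l+1)]$ and $M_{l\omega}/4\pi$.

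Put $B=2\pi^2g$, so that $a=B(-\nabla^2)^{-1/2}J^T$. The fields $a$ and $b$ of these modes are
\begin{align}
a^E&=B\lambda\,\nabla\times(r^{i\omega}X),& b^E&=B\lambda\,r^{i\omega}X,\\
a^M&=B\kappa_l\,r^{-1+i\omega}X,& b^M&=\frac{B\kappa_l\,\nabla\times(r^{1+i\omega}X)}{(l-1-i\omega)(l+2+i\omega)} .
\end{align}
The last expression follows from $b=\nabla\times(-\nabla^2)^{-1}a$ and Eq.~(\ref{lap}).

Using Eq.~(\ref{curl}), we obtain
\begin{equation}
\oint d\Omega\,r^3J^{E*}\!\cdot a^E=B\lambda\big[l(l+1)-i\omega(1+i\omega)\big]=\frac{B}{\kappa_l},\qquad
\oint d\Omega\,r^3J^{M*}\!\cdot a^M=B\kappa_l .
\end{equation}
Different modes are orthogonal after averaging over $\tau$, and summation gives Eq.~(\ref{Emodes}).

For the flux in Eq.~(\ref{Fpos}) we use $n\cdot[X^*\times(n\times X)]=|X|^2$ and find
\begin{align}
\oint d\Omega\;r\,n\cdot(a^{E*}\times b^E)&=-(1-i\omega)\,B^2|\lambda|^2,
\label{electric}\\
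\oint d\Omega\;r\,n\cdot(a^{M*}\times b^M)&=\frac{B^2\kappa_l^2\,(2+i\omega)}{(l-1-i\omega)(l+2+i\omega)}
=\frac{B^2\kappa_l^2}{2l+1}\Big[\frac{l+1}{l-1-i\omega}-\frac{l}{l+2+i\omega}\Big].
\label{magnetic}
\end{align}
The mixed electric and magnetic terms vanish, because $X_{lm}$ is orthogonal to $n\times X_{l'm'}$. The real part of Eq.~(\ref{electric}) equals $-\oint d\Omega\,|r\,n\cdot a^E|^2/l(l+1)$, which is the form used in Sec.~III.

It remains to subtract the spherical mean of $b$. The mean of $b^E$ is zero. The field $\nabla\times(r^pX)$ is the sum of two vectors whose Cartesian components are harmonics of degrees $l-1$ and $l+1$, with coefficients proportional to $p+l+1$ and $p-l$. These two vectors produce the two fractions in Eq.~(\ref{magnetic}).

Only for $l=1$ is the first vector constant on the sphere, and passing from $b$ to $b'$ then deletes the first fraction. This also removes the only vanishing denominator, at $l=1$ and $\omega=0$, so that a periodic $b'$ always exists. Taking real parts, dividing by $4\pi$ and summing over the modes gives Eq.~(\ref{Fmodes}).

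\section{Comparison with known results}
\label{app:checks}

Consider first an end point with two opposite rays of outgoing charges $q$ and $1-q$. Equations (\ref{Frays}) and (\ref{K}) give
\begin{equation}
{\cal F}=-\frac{\pi^2-4}{2}-\pi^2q(q-1).
\end{equation}
At large $q$ the fermion moves in the Coulomb potential $Z/d$ of a straight line, where $Z=\pi gq$ and $d$ is the distance from the line. The exact dimension of its lowest mode is $\frac12+\sqrt{\frac14-Z^2}=1-Z^2+\dots$ (see, e.g., Ref.~\cite{ACKMR}). This agrees with $g^2{\cal F}\to-Z^2$.

A second check also tests the absence of a logarithm in $L_1$. We apply the method to a single ray in quenched four-dimensional QED, where $g$ is replaced by $\alpha/\pi$. The mean of $(\pi-\vartheta)\cot\vartheta$ over $S^3$ is $1/2$. Hence ${\cal E}=-3/2$, and
\begin{equation}
U=\frac\alpha\pi\Big[(\pi-\vartheta)\cot\vartheta-\frac12\Big]=-\nabla_S^2u,\qquad
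u=\frac{\alpha}{4\pi}(\pi-\vartheta)^2 .
\end{equation}

The tangential part of $a$ is the gradient of a function of $n$ and does not affect the growth rate. After it is gauged away, the Dirac equation reads $(\partial_\tau-{\cal K})\Psi=U\Psi$, where ${\cal K}=-\frac12[\gamma_\mu,\gamma_\nu]z_\mu\partial_\nu$ satisfies ${\cal K}({\cal K}+2)=-\nabla_S^2$. The second-order rate is
\begin{equation}
-\tfrac14{\rm Tr}\langle U{\cal K}^{-1}U\rangle_S=-2\langle|\nabla_Su|^2\rangle_S
=\Big(4-\frac{8\pi^2}{3}\Big)\Big(\frac{\alpha}{4\pi}\Big)^2 .
\end{equation}

We add the self-energy term $\alpha{\cal E}/2\pi$ and the Landau gauge anomalous dimension $-\frac32(\alpha/4\pi)^2$ of $\psi$. The anomalous dimension of one end point becomes
\begin{equation}
-3\,\frac{\alpha}{4\pi}+\Big(\frac52-\frac{8\pi^2}{3}\Big)\Big(\frac{\alpha}{4\pi}\Big)^2 .
\end{equation}
These are the $C_F$ and $C_F^2$ terms of the anomalous dimension of the heavy-light current, obtained by direct two-loop calculation in Refs.~\cite{JM,BG}.

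\end{document}
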